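\documentclass[12pt, twoside]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[english]{babel}
\newcounter{parag}
\newcommand{\sect}[1]
{\refstepcounter{parag}
\begin{center} { \bf\S\,\theparag. #1} \end{center}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[parag]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\begin{center} {\large\bf The exact bound for the number of nonabelian composition factors of a locally finite group of finite $c$-dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} A group has $c$-dimension at most $k$ if no chain of its centralizers has more than $k$ strict inclusions. We show that the largest possible number of nonabelian composition factors of a locally finite group with this property is exactly $\lfloor k/2\rfloor+\lfloor k/10\rfloor+\lfloor k/50\rfloor+\cdots$, which is asymptotic to $5k/8$.

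\begin{center}\textbf{Introduction}\end{center}

By a centralizer in a group $G$ we mean a subgroup of the form $C_G(X)$ with $X\subseteq G$. The $c$-dimension of $G$, in the terminology of \cite{MS}, is the supremum of the lengths $k$ of chains $C_0>C_1>\dots>C_k$ of centralizers in $G$. Thus abelian groups have $c$-dimension $0$, and the alternating group $Alt_5$ has $c$-dimension $2$. This invariant is finite for every linear group and does not increase on passing to a subgroup. It may increase on passing to a quotient, and this is the main obstacle to relating it to composition factors.

Periodic locally soluble groups of finite $c$-dimension $k$ are soluble by a theorem of R.\,Bryant and B.\,Hartley \cite{BH}, and E.\,I.\,Khukhro \cite{Khukhro} bounded their derived length by a function of $k$. A conjecture of A.\,V.\,Borovik recorded in \cite{Khukhro} predicted such a bound for the number of nonabelian composition factors of any locally finite group of $c$-dimension $k$. In 2013 A.\,A.\,Buturlakin and A.\,V.\,Vasil$'$ev \cite{BV} confirmed it by showing that this number is less than $5k$. Together with D.\,O.\,Revin \cite{BRV}, they later proved that for finite groups a linear bound, with an unspecified constant, still holds when the factors are weighted by their Lie ranks or degrees. Structure theorems for locally finite groups of finite $c$-dimension were then obtained by Buturlakin \cite{But} and by Borovik and U.\,Karhum\"aki \cite{BK}. The estimate $5k$ is used in \cite{BRV} and \cite{But}, and as far as we know it has not been improved. Here we find the best possible bound for every $k$. Put
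$$f(k)=\sum_{i\geqslant0}\left\lfloor\frac{k}{2\cdot5^i}\right\rfloor=\left\lfloor\frac k2\right\rfloor+\left\lfloor\frac k{10}\right\rfloor+\left\lfloor\frac k{50}\right\rfloor+\cdots.$$

\begin{theorem*} Let $k$ be a nonnegative integer. A locally finite group of $c$-dimension at most $k$ has at most $f(k)$ nonabelian composition factors. This bound is attained by a finite group of $c$-dimension $2\lfloor k/2\rfloor$.
\end{theorem*}

In particular, for $k\geqslant2$ the number of nonabelian composition factors is at most $(5k-2)/8$, and equality occurs for $k=2,10,50,\dots$.

The theorem rests on two new facts. A finite group that maps onto a direct product of $n$ nonabelian simple groups has $c$-dimension at least $2n$ (Proposition~\ref{Socle}), and the wreath product $Alt_5\wr Sym_n$ has $c$-dimension exactly $2n$, the same as its base group (Proposition~\ref{Wreath}). The general plan for the upper bound is taken from \cite{BV}: the reduction to finite groups with nilpotent radical, the use of Khukhro's lemma, and the treatment of the factors lying above the socle. Coprime action was used to lift chains of centralizers in \cite{BRV} and \cite{But}, and the doubling of a chain by means of an abelian subgroup occurs in an example in \cite[Section~1]{BRV}.

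\sect{Preliminaries}

A series of a group $G$ is a chain of subgroups which contains $1$ and $G$, is closed under unions and intersections, and has $V\trianglelefteq U$ for any two adjacent terms $V<U$. It is a composition series if all such factors $U/V$ are simple. Our bound will be proved for each composition series of $G$. For finite $G$, we write $\eta(G)$ for the number of nonabelian composition factors, counted with multiplicity, and $\mu(G)$ for the least $n$ such that $G$ embeds in $Sym_n$.

The passage from finite to locally finite groups requires only the next classical result (see \cite[Section 12.5]{Rob}).

\begin{lemma}\label{LocSol} No nonabelian simple group is locally soluble.
\end{lemma}

Let $G$ be a finite group with soluble radical $R$. The socle of $G/R$ is a direct product $S_1\times\dots\times S_n$ of nonabelian simple groups and has trivial centralizer. Conjugation induces a group $H\leqslant Sym_n$ on the set of these factors, and the kernel of this action of $G/R$ lies between $\prod S_i$ and $\prod\operatorname{Aut}(S_i)$. The groups $\operatorname{Out}(S_i)$ are soluble by the classification of finite simple groups, so
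\begin{equation}\label{Top}
\eta(G)=n+\eta(H).
\end{equation}
As in \cite{BV}, we estimate $\eta(H)$ with the help of the following special cases of \cite[Theorem~2]{Holt} and \cite[Theorem~3.1]{Praeger}.

\begin{lemma}\label{Degree} {\rm(a)} If $R$ is the soluble radical of a finite group $G$, then $\mu(G/R)\leqslant\mu(G)$.

{\rm(b)} For finite nonabelian simple groups $S_1,\dots,S_l$ one has $\mu(\prod S_i)=\sum\mu(S_i)$.
\end{lemma}

Put $\nu(n)=\sum_{i\geqslant1}\lfloor n/5^i\rfloor$. This function is nondecreasing, and
$$\nu(n)=\lfloor n/5\rfloor+\nu(\lfloor n/5\rfloor),\qquad f(k)=\lfloor k/2\rfloor+\nu(\lfloor k/2\rfloor).$$
The next lemma is obtained from \cite[Lemma 1.4]{BV} and the remark after it by keeping track of integer parts.

\begin{lemma}\label{Perm} The maximum of $\eta(H)$ over all subgroups $H$ of $Sym_n$ equals $\nu(n)$.
\end{lemma}

\begin{proof} This is clear for $n<5$. Let $n\geqslant5$, put $m=\lfloor n/5\rfloor$, and assume the lemma for smaller degrees. Let $R$ be the soluble radical of $H$, and let the socle of $H/R$ have $l$ simple factors. Lemma~\ref{Degree} gives $5l\leqslant\mu(H/R)\leqslant n$. By (\ref{Top}) and induction, $\eta(H)\leqslant l+\nu(l)\leqslant m+\nu(m)=\nu(n)$. Conversely, if $H_0\leqslant Sym_m$ and $\eta(H_0)=\nu(m)$, then $Alt_5\wr H_0$ acts faithfully on $5m\leqslant n$ points and has $m+\nu(m)$ nonabelian composition factors.
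\end{proof}

Three more known facts will be used to construct chains of centralizers.

\begin{lemma}[\cite{Khukhro}, Lemma 3]\label{Khu} Let $p$ be a prime, $Q$ a finite nilpotent $p'$-group, and $E$ an elementary abelian subgroup of order $p^r$ in $\operatorname{Aut}(Q)$. Then $E$ has subgroups $1=E_0<E_1<\dots<E_r=E$ with $C_Q(E_0)>C_Q(E_1)>\dots>C_Q(E_r)$.
\end{lemma}

\begin{lemma}[\cite{KS}, 6.2.1 and 8.2.2]\label{Coprime} Let $T$ be a normal $2$-subgroup of a finite group $K$. Every subgroup of odd order in $K/T$ is the isomorphic image of a subgroup of $K$ under the natural map. If $B\leqslant K$ has odd order, then $C_{K/T}(BT/T)=C_K(B)T/T$.
\end{lemma}

\begin{lemma}\label{Four} Every finite nonabelian simple group contains an elementary abelian subgroup of order $4$.
\end{lemma}

\begin{proof} Otherwise its Sylow $2$-subgroup is trivial, nontrivial cyclic, or generalized quaternion. These cases are excluded by the Feit--Thompson theorem, Burnside's normal complement theorem, and the Brauer--Suzuki theorem, respectively.
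\end{proof}

Borrowing a word from model theory, we call a sequence $(x_1,y_1),\dots,(x_m,y_m)$ of pairs of elements of $G$ a \emph{ladder} of length $m$ if $[x_i,y_i]\neq1$ for all $i$ and $[x_i,y_j]=1$ for all $i<j$. In this case $y_j$ centralizes $x_1,\dots,x_{j-1}$ but not $x_j$. Hence
$$G>C_G(x_1)>C_G(x_1,x_2)>\dots>C_G(x_1,\dots,x_m),$$
and the $c$-dimension of $G$ is at least $m$.

\sect{Proofs}

\begin{prop}\label{Socle} Let $R$ be a normal subgroup of a finite group $G$ such that $G/R=S_1\times\dots\times S_n$, where all $S_i$ are nonabelian simple. Then the $c$-dimension of $G$ is at least $2n$.
\end{prop}

\begin{proof} Passing to a subgroup, we may assume that no proper subgroup of $G$ maps onto $G/R$. By the Frattini argument, all Sylow subgroups of $R$ are then normal in $G$. So $R=T\times Q$, where $T$ is a $2$-group, $Q$ is nilpotent of odd order, and both are normal in $G$. The subgroup $K=C_G(Q)$ is normal in $G$ and contains $T$. Renumber the factors so that $KR/R=S_1\times\dots\times S_l$, where $0\leqslant l\leqslant n$.

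First we find a ladder of length $2l$ in $K$. We have $K\cap R=T\times Z(Q)$, and $Z(Q)$ is central in $K$. Thus $\widetilde K=K/T$ has a central subgroup $Z$ of odd order with $\widetilde K/Z\simeq S_1\times\dots\times S_l$. Let $L_i$ be the preimage of $S_i$ in $\widetilde K$. If $i\neq j$ and $y\in L_j$, then $x\mapsto[x,y]$ is a homomorphism from $L_i$ to $Z$ whose kernel contains $Z$. It is trivial because $S_i$ is perfect. Therefore $[L_i,L_j]=1$.

Since $S_i$ is not a $2$-group and has trivial centre, there are noncommuting elements $\tilde a_i,\tilde b_i\in L_i$ with $\tilde a_i$ of odd order. The group $\langle\tilde a_1,\dots,\tilde a_l\rangle$ is abelian of odd order. By the first part of Lemma~\ref{Coprime}, the elements $\tilde a_i$ have preimages $a_i\in K$ that generate an abelian group of odd order. By the second part, applied to $B=\langle a_j\mid j\neq i\rangle$, the element $\tilde b_i$ has a preimage $b_i\in K$ commuting with all $a_j$ for $j\neq i$. Clearly $[a_i,b_i]\neq1$. Hence
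\begin{equation}\label{First}
(a_1,b_1),\ \dots,\ (a_l,b_l),\ (b_1,a_1),\ \dots,\ (b_l,a_l)
\end{equation}
is a ladder in $K$.

Now put $r=2(n-l)$. By Lemma~\ref{Four}, the group $S_{l+1}\times\dots\times S_n$ contains an elementary abelian subgroup $E$ of order $2^r$. Let $P$ be a Sylow $2$-subgroup of the preimage of $E$ in $G$. Then $P\cap R=T$, and we identify $P/T$ with $E$. Since $E$ meets $KR/R$ trivially, $C_P(Q)=P\cap K=T$. So $E$ acts faithfully on $Q$. Take subgroups $E_0,\dots,E_r$ as in Lemma~\ref{Khu}. For $1\leqslant j\leqslant r$ choose $y_j\in C_Q(E_{j-1})\setminus C_Q(E_j)$, and then $x_j\in P$ with $x_jT\in E_j$ and $[x_j,y_j]\neq1$. This gives a ladder
\begin{equation}\label{Second}
(x_1,y_1),\ \dots,\ (x_r,y_r).
\end{equation}
Every $y_j$ lies in $Q$ and so commutes with all elements occurring in (\ref{First}). Therefore (\ref{First}) followed by (\ref{Second}) is a ladder of length $2l+r=2n$.
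\end{proof}

\begin{prop}\label{Finite} If a finite group $G$ has $c$-dimension at most $k$, then $\eta(G)\leqslant f(k)$.
\end{prop}

\begin{proof} Let $R$ be the soluble radical of $G$ and $n$ the number of simple factors of the socle of $G/R$. Proposition~\ref{Socle}, applied to the preimage of this socle, gives $n\leqslant\lfloor k/2\rfloor$. By (\ref{Top}) and Lemma~\ref{Perm}, $\eta(G)\leqslant n+\nu(n)\leqslant f(k)$.
\end{proof}

To show that this bound is attained, we study centralizers in $W=S\wr Sym_n$, where from now on $S=Alt_5$ and $n\geqslant1$. Let $\Omega=\{1,\dots,n\}$, and let $S$ act on $X=S\times\Omega$ on the left by $s(t,\omega)=(st,\omega)$. We realize $W$ as the group of all permutations $g$ of $X$ such that $(sx)^g=s(x^g)$ for all $s\in S$ and $x\in X$. This group permutes the \emph{fibres} $S\times\{\omega\}$ and thereby acts on $\Omega$. An element of $W$ fixing $\omega$ acts on the corresponding fibre as right multiplication by an element of $S$. For $H\leqslant W$, denote by $H(\omega)$ the subgroup of $S$ induced in this way by the stabilizer of $\omega$ in $H$. The $H$-orbit of a point $(t,\omega)\in X$ has size $|\omega^H|\,|H(\omega)|$.

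Call $(C,D)$ a \emph{dual pair} if $C=C_W(D)$ and $D=C_W(C)$. Every centralizer $C$ in $W$ gives a dual pair $(C,C_W(C))$.

\begin{lemma}\label{Pairs} Let $(C,D)$ be a dual pair.

{\rm(a)} For each $\omega\in\Omega$, the pair $(C(\omega),D(\omega))$ is $(S,1)$, $(1,S)$, or $(A,A)$ with $A$ a nontrivial Sylow subgroup of $S$.

{\rm(b)} The points of $\Omega$ whose fibres are fixed pointwise by $D$ all lie in one $C$-orbit.
\end{lemma}

\begin{proof} (a) The centralizer of a nonidentity element of $Alt_5$ is the unique Sylow subgroup containing it. So it suffices to prove that $C(\omega)$ and $D(\omega)$ are the centralizers of each other in $S$. They commute, so by symmetry we need only show that each $s\in C_S(D(\omega))$ belongs to $C(\omega)$.

Put $x=(1,\omega)$. The points of $S\times\omega^D$ have the form $tx^d$ with $t\in S$ and $d\in D$. Let $c$ send $tx^d$ to $tsx^d$ and fix all other points of $X$. If $tx^d=ux^e$ with $u\in S$ and $e\in D$, then $t^{-1}u\in D(\omega)$, whence $tsx^d=ts(t^{-1}u)x^e=usx^e$. So $c$ is well defined, and the same construction for $s^{-1}$ gives its inverse. It commutes with the actions of $S$ and $D$, and $x^c=(s,\omega)$. Thus $c\in C$ and $s\in C(\omega)$.

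(b) Let $\omega_1\neq\omega_2$ be two such points. The element of $W$ that interchanges $(t,\omega_1)$ with $(t,\omega_2)$ for all $t\in S$ and fixes the rest of $X$ commutes with $D$.
\end{proof}

\begin{lemma}\label{Rigid} Let $(C_1,D_1)$ and $(C_2,D_2)$ be dual pairs with $C_1\geqslant C_2$. Suppose that $\omega^{C_1}=\omega^{C_2}$, $\omega^{D_1}=\omega^{D_2}$, and $C_1(\omega)=C_2(\omega)$ for all $\omega\in\Omega$. Then $C_1=C_2$.
\end{lemma}

\begin{proof} Comparing sizes, we see that $C_1$ and $C_2$ have the same orbits on $X$. Let $c_1\in C_1$, $d_2\in D_2$, and $x\in X$. Choose $c_2\in C_2$ with $x^{c_1}=x^{c_2}$, and choose $d_1\in D_1$ and $s\in S$ with $x^{d_2}=sx^{d_1}$. Both $c_1$ and $c_2$ commute with $d_1$, so
$$x^{d_2c_1}=sx^{c_1d_1}=sx^{c_2d_1}=x^{d_2c_2}=x^{c_2d_2}=x^{c_1d_2}.$$
Hence $c_1\in C_W(D_2)=C_2$.
\end{proof}

We now attach an integer to each dual pair $(C,D)$. The orbits of the group $CD$ on $\Omega$ will be called the \emph{cells} of the pair. Denote by $l(\Gamma)$ the number of $C$-orbits in a cell $\Gamma$; these orbits are permuted transitively by $D$. Since $C$ is normal in $CD$, the numbers $|C(\omega)|$ and $|\omega^C|$ do not depend on $\omega\in\Gamma$. Define the \emph{type} of $\Gamma$ and a function $w_\Gamma$ on the positive integers by the following table.
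$$\begin{array}{c|l|c}
\text{type}&\text{condition on }\omega\in\Gamma&w_\Gamma(m)\\ \hline
0&C(\omega)=S&m-1\\
1&1<C(\omega)<S&m\\
2&C(\omega)=1,\ |\omega^C|>1&2m-1\\
3&C(\omega)=1,\ |\omega^C|=1&m
\end{array}$$
Put
$$\alpha(C,D)=\sum_\Gamma w_\Gamma(l(\Gamma)),$$
the sum being taken over all cells. A cell of type $2$ has at least $2l(\Gamma)$ points, so $0\leqslant w_\Gamma(l(\Gamma))\leqslant|\Gamma|$ in all four cases. Consequently,
\begin{equation}\label{Range}
0\leqslant\alpha(C,D)\leqslant n.
\end{equation}
The pair $(D,C)$ has the same cells as $(C,D)$, but their types and the numbers $l(\Gamma)$ are computed from $D$.

\begin{lemma}\label{Monotone} Let $(C_1,D_1)$ and $(C_2,D_2)$ be dual pairs with $C_1\geqslant C_2$. Then $\alpha(C_1,D_1)\leqslant\alpha(C_2,D_2)$. In the case of equality, the following hold whenever a cell $\Gamma$ of the first pair meets a cell $\Delta$ of the second.

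{\rm(a)} If $\Gamma$ has type $0$, then $\Delta$ has type $0$.

{\rm(b)} If $\Gamma$ has nonzero type, or if $\Gamma\subseteq\Delta$, then $C_1$ and $C_2$ have the same orbits on $\Gamma$.

{\rm(c)} If $\Delta$ has type $2$, then $\Delta\subseteq\Gamma$.
\end{lemma}

\begin{proof} Throughout the proof, $\Gamma$ and $\Delta$ denote cells of the first and the second pair, respectively, and sums involving both are restricted by the condition $\Gamma\cap\Delta\neq\varnothing$.

Let $\Gamma$ meet $\Delta$. Since $C_2\leqslant C_1$, the type of $\Delta$ is at least that of $\Gamma$. Since also $D_1\leqslant D_2$, the set $\Gamma\cap\Delta$ is invariant under both $C_2$ and $D_1$. Being $D_1$-invariant, it meets every $C_1$-orbit in $\Gamma$. Hence the number $m(\Gamma,\Delta)$ of $C_2$-orbits in $\Gamma\cap\Delta$ is at least $l(\Gamma)$.

We claim that, for every $\Gamma$,
\begin{equation}\label{Row}
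w_\Gamma(l(\Gamma))\leqslant\sum_\Delta w_\Delta(m(\Gamma,\Delta)).
\end{equation}
If $\Gamma$ has type $2$ and all cells $\Delta$ meeting it have type $3$, then the right-hand side equals $|\Gamma|\geqslant2l(\Gamma)$, and the inequality is strict. Otherwise the table shows that $\Gamma$ meets a cell $\Delta_0$ with $w_\Gamma(m)\leqslant w_{\Delta_0}(m)$ for all $m\geqslant1$. Then
\begin{equation}\label{One}
w_\Gamma(l(\Gamma))\leqslant w_\Gamma(m(\Gamma,\Delta_0))\leqslant w_{\Delta_0}(m(\Gamma,\Delta_0)),
\end{equation}
and (\ref{Row}) follows because all its summands are nonnegative.

For every $\Delta$ we have $l(\Delta)=\sum_\Gamma m(\Gamma,\Delta)$. In view of the table, this gives
\begin{equation}\label{Column}
\sum_\Gamma w_\Delta(m(\Gamma,\Delta))\leqslant w_\Delta(l(\Delta)),
\end{equation}
and the inequality is strict if $\Delta$ has type $2$ and meets more than one cell $\Gamma$. Summing (\ref{Row}) over $\Gamma$ and (\ref{Column}) over $\Delta$, we obtain $\alpha(C_1,D_1)\leqslant\alpha(C_2,D_2)$.

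Suppose that these two numbers are equal. Then all instances of (\ref{Row}) and (\ref{Column}) are equalities, and (c) is immediate. Fix $\Gamma$. Equality in (\ref{Row}) means that $\Delta_0$ exists, both inequalities in (\ref{One}) are equalities, and the summands of (\ref{Row}) with $\Delta\neq\Delta_0$ vanish. Thus $m(\Gamma,\Delta_0)=l(\Gamma)$, and every cell $\Delta\neq\Delta_0$ meeting $\Gamma$ has type $0$. If $\Gamma$ has type $0$, then the second equality in (\ref{One}) forces $\Delta_0$ to have type $0$ as well, which proves (a). If $\Gamma$ has nonzero type, then it meets no cell $\Delta$ of type $0$. So under either hypothesis of (b) we have $\Gamma\subseteq\Delta_0$. Now $m(\Gamma,\Delta_0)=l(\Gamma)$ says that $C_1$ and its subgroup $C_2$ have equally many orbits on $\Gamma$, which proves (b).
\end{proof}

\begin{prop}\label{Wreath} For every subgroup $H$ of $Sym_n$, the permutational wreath product $Alt_5\wr H$ has $c$-dimension $2n$.
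\end{prop}

\begin{proof} The base group has $c$-dimension at least $2n$ by Proposition~\ref{Socle}, so it is enough to show that the $c$-dimension of $W$ is at most $2n$.

Let $(C_1,D_1)$ and $(C_2,D_2)$ be dual pairs with $C_1\geqslant C_2$. Then $D_2\geqslant D_1$, so Lemma~\ref{Monotone} applies also to the \emph{reversed pairs} $(D_2,C_2)$ and $(D_1,C_1)$, taken in this order. Thus
\begin{equation}\label{Both}
\alpha(C_1,D_1)\leqslant\alpha(C_2,D_2),\qquad\alpha(D_2,C_2)\leqslant\alpha(D_1,C_1).
\end{equation}
Assume that both are equalities. We show that $C_1=C_2$ by checking the hypotheses of Lemma~\ref{Rigid}.

Let $\omega\in\Omega$. By Lemma~\ref{Monotone}(a), if $C_1(\omega)=S$, then $C_2(\omega)=S$. The same statement for the reversed pairs says that $D_2(\omega)=S$ implies $D_1(\omega)=S$; by Lemma~\ref{Pairs}(a), this means that $C_2(\omega)=1$ implies $C_1(\omega)=1$. In the remaining case $1<C_2(\omega)\leqslant C_1(\omega)<S$, and both groups are Sylow subgroups of $S$. Therefore we always have $C_1(\omega)=C_2(\omega)$, and hence $D_1(\omega)=D_2(\omega)$.

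Next we prove that $C_1$ and $C_2$ have the same orbits on each cell $\Gamma$ of $(C_1,D_1)$. By Lemma~\ref{Monotone}(b), we may suppose that $\Gamma$ has type $0$, and it suffices to show that $\Gamma$ lies in a single cell of $(C_2,D_2)$. For $\omega\in\Gamma$ we now have $D_1(\omega)=D_2(\omega)=1$. If $D_1$ acts nontrivially on $\Gamma$, then $\Gamma$ has type $2$ as a cell of $(D_1,C_1)$, and Lemma~\ref{Monotone}(c) for the reversed pairs gives the required inclusion. Suppose that $D_1$ acts trivially on $\Gamma$. Each $\omega\in\Gamma$ lies in a cell of $(D_2,C_2)$ of nonzero type, because $D_2(\omega)=1$. Lemma~\ref{Monotone}(b) for the reversed pairs yields $\omega^{D_2}=\omega^{D_1}=\{\omega\}$. Hence $D_2$ fixes $S\times\Gamma$ pointwise, and by Lemma~\ref{Pairs}(b) the set $\Gamma$ lies in one $C_2$-orbit, so again in a single cell.

Thus $C_1$ and $C_2$ have the same orbits on $\Omega$. Our assumption is unchanged on passing to the reversed pairs, so $D_2$ and $D_1$ also have the same orbits on $\Omega$. Lemma~\ref{Rigid} gives $C_1=C_2$.

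We conclude that if $C_1>C_2$, then at least one inequality in (\ref{Both}) is strict. So the integer $\alpha(C,C_W(C))-\alpha(C_W(C),C)$ strictly increases as $C$ runs down a chain of centralizers in $W$. By (\ref{Range}) it stays between $-n$ and $n$, so the chain has length at most $2n$.
\end{proof}

\textbf{Proof of the theorem.} Let $G$ be locally finite of $c$-dimension at most $k$, and let $U_1/V_1,\dots,U_m/V_m$ be nonabelian factors occupying different places in a composition series of $G$. By Lemma~\ref{LocSol}, each $U_i$ has a finite subgroup $F_i$ with insoluble image in $U_i/V_i$. The group $F=\langle F_1,\dots,F_m\rangle$ is finite. Intersecting the series with $F$ and deleting repetitions, we get a subnormal series of $F$ in which the insoluble groups $(F\cap U_i)/(F\cap V_i)$ occur as $m$ different factors. Hence $m\leqslant\eta(F)$, and $\eta(F)\leqslant f(k)$ by Proposition~\ref{Finite}.

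It remains to exhibit a group attaining the bound. For $k<2$ the trivial group will do. For $k\geqslant2$ put $n=\lfloor k/2\rfloor$ and use Lemma~\ref{Perm} to choose $H\leqslant Sym_n$ with $\eta(H)=\nu(n)$. The group $Alt_5\wr H$ has $n+\nu(n)=f(k)$ nonabelian composition factors, and its $c$-dimension is $2n$ by Proposition~\ref{Wreath}.\hfill$\square$

\end{document}
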